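# A diagonal proof that independent theories have no limit models and no generic pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that if $T$ has the independence property and $\lambda=\lambda^{<\lambda}>|T|$, then $T$ has no $(\lambda,\kappa)$-limit model for regular $\kappa<\lambda$, and the generic pair property fails in a strong form. We give a short proof by diagonalizing against convergence of $\omega_1$-sequences of types. The proof also applies to many singular $\lambda$.

## 1. Introduction

Let $T$ be a complete first-order theory, and let $\varphi(x,y)$ have the independence property, where $x,y$ are finite tuples. Throughout, $\lambda\ge |T|$ is an infinite cardinal and $\kappa$ is an infinite regular cardinal such that

$$\lambda^\kappa=\lambda,\qquad\text{and either }\ \lambda^{\aleph_1}=\lambda\ \text{ or }\ \lambda=2^{\aleph_0}. \tag{$*$}$$

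This holds whenever $\lambda=\lambda^{<\lambda}>\kappa$. The first alternative applies if $\lambda>\aleph_1$, and the second if $\lambda=\aleph_1$.

**Theorem.** *Let $(M_\alpha)_{\alpha<\lambda^+}$ be a continuous elementary chain of models of $T$ of size $\lambda$ whose union is $\lambda^+$-saturated. There is a club $E\subseteq\lambda^+$ such that, whenever $\beta<\delta\in E$:*

**(a)** *if $\operatorname{cf}\delta=\kappa$, then $M_\delta\not\cong M_\beta$;*

**(b)** *if $\alpha\in E\cap\delta$ and $\alpha'\le\beta$, then $(M_\delta,M_\alpha)\not\cong(M_\beta,M_{\alpha'})$.*

*Moreover:*

**(c)** *if $\lambda=\lambda^{<\lambda}$, then $E$ can be chosen so that Shelah's invariants $\operatorname{inv}^\varphi_{8,\kappa}$ and $\operatorname{inv}^\varphi_6$ distinguish the structures in (a) and (b), respectively.*

Part (a) rules out $(\lambda,\kappa)$-limit models, and part (b) rules out generic pairs. The usual assumption $2^\lambda=\lambda^+$ serves only to make such a chain exist.

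### Previous results

For $\lambda=\lambda^{<\lambda}>|T|$ these results are due to Shelah. He treated $\lambda=2^\chi$ in [2], and strongly inaccessible $\lambda$ in [1, Theorems 1.9, 1.10, 2.8, 2.9]. The converse direction of the generic pair conjecture is treated in [3, 4]. For the direction considered here, the accounts [3, 4, 5] refer to [1, 2], and I know of no other proof.

The proof in [1] builds coherent ladder systems on $\lambda$ and on $\lambda^+$, together with coherent enumerations of the models. It uses the Engelking–Karłowicz theorem to construct $2^{2^\mu}$ countably complete filters on each of stationarily many singular $\mu<\lambda$. It then traps the traces of types between bounds given by these filters and compares invariants modulo clubs. Part (a) is obtained by combining the proof of (b) with a separate proof for strongly independent theories.

### What is new

We deduce both (a) and (b) from one diagonal argument, Lemma 3. Their complete proof occupies §§2–3. It uses none of the constructions just listed, no clubs of $\lambda$, and no inaccessibility. This is why it works under $(*)$, for example for $\lambda=\aleph_{\omega_2}$ and $\kappa\le\aleph_1$ under GCH.

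The remaining sections recover the supplementary assertions of [1]. Part (c) is proved in §4 by the same diagonalization. In §5 we prove the one-step extension statement [1, 1.10(2)], with a hypothesis that we show to be necessary, and we exclude limit models without assuming $2^\lambda=\lambda^+$.

### Credit and prerequisites

Two ideas are kept from [1]: mapping definable sets into the completion of a free Boolean algebra, and describing a type over $M_\delta$ by a $\kappa$-sequence. The coordinate flips in Lemma 1 follow van Douwen's embedding of P-spaces in extremally disconnected spaces (see [7]). The recursion in Lemma 3 is Shelah's "simple black box" [6, §1]. No result of these papers is assumed.

We use the following textbook facts [8, 9].

- (Sikorski) A homomorphism from a subalgebra of a Boolean algebra $\mathbb A$ into a complete Boolean algebra extends to $\mathbb A$.
- The regular open subsets of the product space $2^I$ form a complete Boolean algebra, and every disjoint family of nonempty open subsets of $2^I$ is countable.
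- (Pospíšil) An infinite cardinal $\chi$ carries $2^{2^\chi}$ ultrafilters.

## 2. Types with prescribed convergence

A set $B\subseteq M^y$ is *independent* if, for all disjoint finite $B_0,B_1\subseteq B$, the formula

$$\bigwedge_{b\in B_1}\varphi(x,b)\wedge\bigwedge_{b\in B_0}\neg\varphi(x,b)$$

is satisfiable in $M$. By the independence property and compactness, every $\lambda^+$-saturated model of $T$ has an independent set of size $\lambda$.

In all the lemmas, $M$ is any model of $T$ with a fixed independent set $B$ of size $\lambda$. Call $N$ *admissible* if $N\preceq M$ and $B\subseteq N^y$.

A *type* is a complete $\varphi$-type over $M$. We identify it with the set $p\subseteq M^y$ of those $b$ for which it contains $\varphi(x,b)$. Put $p|N=p\cap N^y$. Thus $a$ realizes $p|N$ exactly when $p|N$ equals

$$\varphi(a,N)=\{b\in N^y:\ \models\varphi(a,b)\}.$$

**Lemma 1.** *Let $b_i$ $(i\in I)$ be distinct members of $B$. There are types $p_A$ $(A\subseteq I)$ such that:*

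1. *$b_i\in p_A$ if and only if $i\in A$;*
2. *for every $b\in M^y$ there is a countable $u\subseteq I$ such that, whenever $A\cap u=\emptyset$, we have $b\in p_A\iff b\in p_\emptyset$.*

*Proof.* Let $\mathbb B$ be the regular open algebra of $2^I$. By independence, the sets $\varphi(M,b_i)$ freely generate a subalgebra of $\mathcal P(M^x)$. Sikorski's theorem gives a homomorphism $h:\mathcal P(M^x)\to\mathbb B$ with

$$h(\varphi(M,b_i))=\{z:z(i)=1\}.$$

Let $D$ be an ultrafilter of $\mathbb B$ containing all the sets $\{z:z(i)=0\}$. Flipping the coordinates in $A$ is a homeomorphism of $2^I$, so it induces an automorphism $\tau_A$ of $\mathbb B$. Put

$$p_A=\{b\in M^y:\ \tau_A(h(\varphi(M,b)))\in D\}.$$

This is a type, because $(\tau_A\circ h)^{-1}[D]$ is an ultrafilter on $M^x$. Property (1) holds by the choice of $D$.

For (2), let $V=h(\varphi(M,b))$. Take a maximal disjoint family of nonempty basic open subsets of $V$. This family is countable, so it mentions only a countable set $u$ of coordinates. Also, $V$ is the interior of the closure of its union. Hence $\tau_A(V)=V$ whenever $A\cap u=\emptyset$. ∎

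Say that a sequence of sets $(Y_\xi)_{\xi<\omega_1}$ *converges* if, for every $b$, the truth value of "$b\in Y_\xi$" is eventually constant. Applying one injective map to all the sets $Y_\xi$ does not affect whether they converge.

**Lemma 2.** *Let $X$ be a set, and let $I\subseteq X^{\omega_1}$ have size at most $\lambda$. There are types $q_s$ $(s\in X^{<\omega_1})$ such that, for every admissible $N$ and every $\eta\in X^{\omega_1}$,*

$$(q_{\eta\restriction\xi}|N)_{\xi<\omega_1}\text{ converges}\iff\eta\notin I.$$

*Proof.* Choose distinct $b_\nu\in B$ for $\nu\in I$, and apply Lemma 1. If the length of $s$ is a successor ordinal, let $A(s)=\{\nu\in I:s\subseteq\nu\}$. Otherwise let $A(s)=\emptyset$. Put $q_s=p_{A(s)}$.

If $\eta\in I$, then $b_\eta\in q_{\eta\restriction\xi}|N$ exactly when $\xi$ is a successor. So the sequence does not converge.

Suppose $\eta\notin I$. Given $b\in N^y$, take $u$ as in Lemma 1(2). Each of the countably many $\nu\in u$ differs from $\eta$ at some countable ordinal. Thus for all large $\xi<\omega_1$ we have $A(\eta\restriction\xi)\cap u=\emptyset$, and hence $b\in q_{\eta\restriction\xi}\iff b\in p_\emptyset$. So the sequence converges. ∎

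## 3. The diagonal argument

**Lemma 3.** *Let $\mathcal F$ be a family of at most $\lambda$ sets. There is a set $P$ of at most $\lambda$ types such that, for every admissible $N$ and every injective map $f$ with domain $N^y$, some $p\in P$ satisfies $f[p|N]\notin\mathcal F$.*

*Proof. Case 1: $\lambda^{\aleph_1}=\lambda$.* Let $I$ be the set of convergent sequences in $\mathcal F^{\omega_1}$, so $|I|\le\lambda$. Apply Lemma 2 with $X=\mathcal F$, and let $P=\{q_s:s\in\mathcal F^{<\omega_1}\}$. Then $|P|\le\lambda$.

Suppose that $f[q_s|N]\in\mathcal F$ for every $s$. Define $\eta\in\mathcal F^{\omega_1}$ by the recursion

$$\eta(\xi)=f[q_{\eta\restriction\xi}|N].$$

Then

$$\eta\in I\iff\eta\text{ converges}\iff(q_{\eta\restriction\xi}|N)_{\xi<\omega_1}\text{ converges}\iff\eta\notin I,$$

a contradiction.

*Case 2: $\lambda=2^\chi$ for an infinite cardinal $\chi$.* (Here only $\chi=\aleph_0$ is needed.) Enumerate $B$ without repetition as $\{b_A:A\subseteq\chi\}$. By independence, there are types $p_\gamma$ $(\gamma<\chi)$ with $b_A\in p_\gamma\iff\gamma\in A$. Given an ultrafilter $U$ on $\chi$, put

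$$p_\chi=\{b:\{\gamma<\chi:b\in p_\gamma\}\in U\}.$$

This is a type, since on each finite set it agrees with some $p_\gamma$. Every admissible $N$ contains all the $b_A$, so

$$U=\bigl\{\{\gamma<\chi:b\in p_\gamma|N\}:\ b\in p_\chi|N\bigr\}. \tag{1}$$

The same formula recovers $U$ from $(f[p_\gamma|N])_{\gamma\le\chi}$ for any injective $f$. There are $2^\lambda$ ultrafilters on $\chi$, but at most $\lambda^\chi=\lambda$ sequences in $\mathcal F^{\chi+1}$. Choose a $U$ that is recovered from none of these sequences, and let $P=\{p_\gamma:\gamma\le\chi\}$. ∎

**Proof of (a) and (b).** Let $M=\bigcup_{\alpha<\lambda^+}M_\alpha$. Fix an independent set $B$ of size $\lambda$, and $\alpha_*<\lambda^+$ with $B\subseteq M_{\alpha_*}^y$. Write $\liminf_{i<\kappa}Y_i$ for the set of points that belong to $Y_i$ for all large $i<\kappa$.

For $\beta<\lambda^+$, let $\mathcal F_\beta$ consist of all sets of the two forms

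$$\liminf_{i<\kappa}\varphi(a_i,M_\beta)\quad(a_i\in M_\beta^x),\qquad\qquad\varphi(a,M_{\alpha'})\quad(a\in M_\beta^x,\ \alpha'\le\beta).$$

Then $|\mathcal F_\beta|\le\lambda^\kappa=\lambda$. Let $P_\beta$ be given by Lemma 3 for $\mathcal F_\beta$.

For each $\alpha$ and $\beta$, the at most $\lambda$ restrictions $p|M_\alpha$ $(p\in P_\beta)$ are realized in $M$ by saturation, and hence in a single model of the chain. So there is a club $E$ of limit ordinals above $\alpha_*$ such that every $\delta\in E$ satisfies:

$$\text{if }\alpha,\beta<\delta\text{ and }p\in P_\beta,\text{ then }p|M_\alpha\text{ is realized in }M_\delta. \tag{2}$$

(a) Suppose $f:M_\delta\to M_\beta$ is an isomorphism. Let $(\alpha_i)_{i<\kappa}$ be increasing and cofinal in $\delta$. Given $p\in P_\beta$, use (2) to choose $a_i\in M_\delta^x$ realizing $p|M_{\alpha_i}$. Every $b\in M_\delta^y$ lies in $M_{\alpha_i}^y$ for all large $i$, so $p|M_\delta=\liminf_{i<\kappa}\varphi(a_i,M_\delta)$. Therefore

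$$f[p|M_\delta]=\liminf_{i<\kappa}\varphi(f(a_i),M_\beta)\in\mathcal F_\beta.$$

This holds for every $p\in P_\beta$, and $M_\delta$ is admissible. This contradicts the choice of $P_\beta$.

(b) Suppose $f:(M_\delta,M_\alpha)\to(M_\beta,M_{\alpha'})$ is an isomorphism. Given $p\in P_\beta$, use (2) to choose $a\in M_\delta^x$ realizing $p|M_\alpha$. Then

$$f[p|M_\alpha]=\varphi(f(a),M_{\alpha'})\in\mathcal F_\beta.$$

Since $M_\alpha$ is admissible, this again contradicts the choice of $P_\beta$. ∎

## 4. Shelah's invariants

In this section $\lambda=\lambda^{<\lambda}$, so $\lambda$ is regular and greater than $\kappa$. We recall [1, Definitions 1.4 and 1.6].

Enumerate a model $K$ of size $\lambda$ in order type $\lambda$. For an ordinal $\mu<\lambda$, let $K[\mu]$ be the set of its first $\mu$ elements. For $N\preceq K$, let $J_\mu(K,N)$ be the set of all families

$$\bigl\{\{\gamma<\mu:\ \models\varphi(a_\gamma,b)\}:\ b\in N^y\bigr\},$$

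where $a_\gamma\in K[\mu]^x$ for $\gamma<\mu$. Let $J_\mu(K)$ be the set of all families

$$\bigl\{Z\subseteq\mu:\ \text{for some }b\in K^y,\ Z=\{\gamma<\mu:\ \models\varphi(a^i_\gamma,b)\}\text{ for all large }i<\kappa\bigr\},$$

where $a^i_\gamma\in K[\mu]^x$ for $\gamma<\mu$ and $i<\kappa$.

The invariants $\operatorname{inv}^\varphi_6$ and $\operatorname{inv}^\varphi_{8,\kappa}$ are the sequences $J(K,N)=(J_\mu(K,N))_{\mu<\lambda}$ and $J(K)=(J_\mu(K))_{\mu<\lambda}$, taken modulo the club filter. They do not depend on the enumeration, because two enumerations give the same $K[\mu]$ on a club. For $\mu\ge\kappa$, both $J_\mu(K,N)$ and $J_\mu(K)$ have size at most $2^{|\mu|}$.

**Lemma 4.** *For each $\mu<\lambda$, let $\mathcal H_\mu$ be a set of at most $2^{|\mu|}$ subsets of $\mathcal P(\mu)$. There are types $p_\gamma$ $(\gamma<\lambda)$ and a stationary $S\subseteq\lambda$ such that, for every $\mu\in S$ and every admissible $N$,*

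$$\operatorname{tr}_\mu(N):=\bigl\{\{\gamma<\mu:b\in p_\gamma\}:\ b\in N^y\bigr\}\notin\mathcal H_\mu.$$

*Proof.* If $\lambda=2^\chi$ for some $\chi$, take $p_\gamma$ $(\gamma\le\chi)$ as in Case 2 of Lemma 3. Choose the other types arbitrarily, and let $S=\{\mu:\chi<\mu<\lambda\}$. By (1),

$$U=\{Z\cap\chi:\ \chi\in Z\in\operatorname{tr}_\mu(N)\}\qquad(\mu\in S).$$

It suffices to choose a $U$ that is not obtained in this way from any of the at most $\lambda$ members of $\bigcup_\mu\mathcal H_\mu$.

Otherwise $\lambda$ is strongly inaccessible. Fix a bijection $c:\lambda^{<\omega_1}\to\lambda$. The strong limit cardinals $\mu<\lambda$ with $c[\gamma^{<\omega_1}]\subseteq\mu$ for all $\gamma<\mu$ form a club. Let $S$ consist of its members of cofinality $\omega_1$. Then $S$ is stationary, and $c[\mu^{<\omega_1}]\subseteq\mu$ for $\mu\in S$.

For $\mu\in S$, let $L_\mu$ be the set of $\eta\in\mu^{\omega_1}$ whose range is cofinal in $\mu$. These sets are pairwise disjoint. Since $\mu$ is a strong limit of cofinality $\omega_1$, we have $|L_\mu|=\mu^{\aleph_1}=2^\mu$. So we can choose families $H_\eta\subseteq\mathcal P(\mu)$, for $\eta\in L_\mu$, among which every member of $\mathcal H_\mu$ occurs.

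Let $I$ consist of those $\eta\in\bigcup_{\mu\in S}L_\mu$ such that, for every $Z\in H_\eta$, the truth value of "$c(\eta\restriction\xi)\in Z$" is eventually constant. Then $|I|\le\lambda$. Apply Lemma 2 with $X=\lambda$, and put $p_{c(s)}=q_s$.

Suppose $\operatorname{tr}_\mu(N)=H_\eta$ for some $\eta\in L_\mu$. Then the definition of $I$ says that $\eta\in I$ if and only if $(q_{\eta\restriction\xi}|N)_{\xi<\omega_1}$ converges. This contradicts Lemma 2. ∎

**Proof of (c).** Take $M$, $B$ and $\alpha_*$ as in §3. For each $\beta<\lambda^+$, list the sequences $J(M_\beta)$ and $J(M_\beta,M_{\alpha'})$ $(\alpha'\le\beta)$ as $(J^\varepsilon)_{\varepsilon<\lambda}$, allowing repetitions. Apply Lemma 4 with $\mathcal H_\mu=\bigcup_{\varepsilon<\mu}J^\varepsilon_\mu$ for $\mu\ge\kappa$, and $\mathcal H_\mu=\emptyset$ otherwise. Use the resulting types as $P_\beta$, and choose $E$ to satisfy (2) as before.

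Fix $\beta<\delta\in E$, and let $J^\varepsilon$, $p_\gamma$ and $S$ be the objects chosen for $\beta$.

In the situation of (a), take $(\alpha_i)_{i<\kappa}$ increasing and cofinal in $\delta$, and choose $a^i_\gamma\in M_\delta^x$ realizing $p_\gamma|M_{\alpha_i}$. For club many $\mu$, all the $a^i_\gamma$ with $\gamma<\mu$ and $i<\kappa$ lie in $M_\delta[\mu]^x$. As soon as $b\in M_{\alpha_i}^y$, we have $\models\varphi(a^i_\gamma,b)\iff b\in p_\gamma$ for every $\gamma$. Thus $\operatorname{tr}_\mu(M_\delta)\in J_\mu(M_\delta)$ on a club.

In the situation of (b), choose $a_\gamma\in M_\delta^x$ realizing $p_\gamma|M_\alpha$. For club many $\mu$, all the $a_\gamma$ with $\gamma<\mu$ lie in $M_\delta[\mu]^x$. Thus $\operatorname{tr}_\mu(M_\alpha)\in J_\mu(M_\delta,M_\alpha)$ on a club.

For each $\varepsilon$, Lemma 4 puts these traces outside $J^\varepsilon_\mu$ for all large $\mu\in S$. So $J(M_\delta)$ in case (a), and $J(M_\delta,M_\alpha)$ in case (b), differs from each $J^\varepsilon$ on a stationary set. ∎

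## 5. Two consequences of Lemma 3

**Corollary 5.** *Let $M\preceq N_0$ be models of $T$ of size $\lambda$, and suppose $M$ has an independent set of size $\lambda$. There is $N_1\succeq N_0$ of size $\lambda$ such that $(N_2,M)\not\cong(N_0,M)$ for every $N_2\succeq N_1$.*

*Proof.* Apply Lemma 3 to $\mathcal F=\{\varphi(a,M):a\in N_0^x\}$, and let $N_1$ realize all the types in $P$. An isomorphism $f:(N_2,M)\to(N_0,M)$ would give $f[p]\in\mathcal F$ for every $p\in P$. ∎

This gives [1, Theorem 1.10(2)], where $\varphi$ has the strong independence property, meaning that all of $M^y$ is independent. For general independent $T$, the independent set is assumed in step $\odot_6$ of the proof of [1, Theorem 2.9], though not in the statement of that theorem.

The assumption cannot be dropped. Let $\lambda=\lambda^{<\lambda}$, and let $T$ be the theory of the disjoint union of the random graph and an infinite pure set, with the parts named. Let $M$ have a countable graph part and a set part of size $\lambda$. Let $N_0\succeq M$ be saturated of size $\lambda$, with $\lambda$ new points in the set part. Every $N_1\succeq N_0$ of size $\lambda$ has a saturated elementary extension $N_2$ of size $\lambda$. The graph parts of $N_0$ and $N_2$ are isomorphic over the countable graph part of $M$, and each set part adds $\lambda$ points to that of $M$. Hence $(N_2,M)\cong(N_0,M)$.

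Finally, limit models can be defined without assuming $2^\lambda=\lambda^+$. Consider continuous elementary chains of models of size $\lambda$. Let $\mathbf F$ assign to each chain $(M_\gamma)_{\gamma\le\alpha+1}$ an elementary extension of $M_{\alpha+1}$ of size $\lambda$. A chain of length $\lambda^+$ *obeys* $\mathbf F$ if $\mathbf F((M_\gamma)_{\gamma\le\alpha+1})\preceq M_{\alpha+2}$ for all $\alpha$.

A model $M_*$ is *weakly $(\lambda,\kappa)$-limit* if, for some $\mathbf F$, every chain obeying $\mathbf F$ has $M_\delta\cong M_*$ for all $\delta$ of cofinality $\kappa$ in some club. The medium, normal, strong and superlimit models of [2] are all weakly limit.

**Corollary 6.** *$T$ has no weakly $(\lambda,\kappa)$-limit model, whatever the value of $2^\lambda$.*

*Proof.* Fix a $\lambda^+$-saturated model $M$ of any size, an independent set $B$ of size $\lambda$, and an admissible $M_0$ of size $\lambda$. Given $\mathbf F$, build a chain that starts at $M_0$ and obeys $\mathbf F$. By saturation we can build along with it an increasing sequence of elementary embeddings into $M$, and we identify the models with their images.

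Once $M_\beta$ is built, define $\mathcal F_\beta$ and $P_\beta$ as in §3. At each successor step, take $M_{\alpha+1}$ large enough to realize $p|M_\alpha$ for all $p\in\bigcup_{\beta\le\alpha}P_\beta$. Then (2) holds at every limit $\delta$. By the proof of (a), the models $M_\delta$ with $\operatorname{cf}\delta=\kappa$ are pairwise non-isomorphic. ∎

## References

1. S. Shelah, *No limit model in inaccessibles*, CRM Proceedings and Lecture Notes 53 (2011); arXiv:0705.4131. Numbering follows the version of January 4, 2011.
2. S. Shelah, *Dependent $T$ and existence of limit models*, arXiv:math/0609636.
3. S. Shelah, *Dependent theories and the generic pair conjecture*, Communications in Contemporary Mathematics 17 (2015), 1550004; arXiv:math/0702292.
4. S. Shelah, *Dependent dreams: recounting types*, arXiv:1202.5795.
5. I. Kaplan and S. Shelah, *Examples in dependent theories*, arXiv:1009.5420.
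6. S. Shelah, *Black boxes*, arXiv:0812.0656.
7. J. van Mill, *An introduction to $\beta\omega$*, Chapter 11 of the Handbook of Set-Theoretic Topology, North-Holland, 1984.
8. S. Koppelberg, *Handbook of Boolean Algebras*, Vol. 1, North-Holland, 1989.
9. T. Jech, *Set Theory*, third edition, Springer, 2003.
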